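\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\tmax}{T_{\rm max}}

\begin{document}
\begin{center}
{\Large\bf Arbitrarily small logistic damping prevents blow-up
in fully parabolic chemotaxis systems with decaying sensitivity\par}
\vspace{10pt}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
We study the chemotaxis-growth system
\[
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\chi(v)\nabla v)+\rho u-\mu u^2,\\
\tau v_t=\Delta v-v+u
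\end{cases}
\]
under Neumann conditions in a smoothly bounded domain of $\R^n$, with
$\tau>0$. For $\chi(s)=K/s$, every $\mu>0$ is known to prevent blow-up
in the plane (Aida et al., 2005) and, in all dimensions, in the
parabolic-elliptic version (Kurt and Shen, 2021). For the fully
parabolic system with $n\ge3$, classical solvability has required $K$
to be small or $\mu$ to be large. We remove these restrictions.
Classical solutions are global for all $n$, $\tau$, $\mu$ and initial
data as soon as $\chi(s)\to0$ as $s\to\infty$, at whatever rate. They
are uniformly bounded if $\chi$ is bounded, or if
$\rho>\frac14\limsup_{s\to0}s^2\chi(s)^2$. The proof rests on a local
lower estimate for the signal.
Each scale on which the cells concentrate raises the signal by a fixed
amount, and so there can be only boundedly many such scales.
\end{quote}

\section{Introduction}

In the model of Keller and Segel \cite{KS}, cells move along the
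gradient of a signal which they produce. Two common refinements are
that the population grows logistically and that the cells respond less
when the signal is strong (see the survey \cite{BBTW}). Together they
lead to
\begin{equation}\label{cp}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\chi(v)\nabla v)+\rho u-\mu u^2,
 &x\in\Omega,\ t>0,\\[1mm]
\tau v_t=\Delta v-v+u, &x\in\Omega,\ t>0,\\[1mm]
\nabla u\cdot\nu=\nabla v\cdot\nu=0, &x\in\pa\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x),\ v(x,0)=v_0(x), &x\in\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ ($n\ge2$) is a smoothly bounded domain with
outer normal $\nu$, and $\tau>0$, $\mu>0$, $\rho\in\R$. The unknowns
are the cell density $u$ and the signal concentration $v$. Typical
sensitivities are
\[
\chi(s)=\frac Ks,\qquad
\chi(s)=\frac K{s^k}\ \ (0<k<1),\qquad
\chi(s)=\frac K{(1+s)^2}.
\]

When $\chi$ is constant, solutions are global and bounded for every
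$\mu>0$ if $n=2$ (Osaki et al.\ \cite{OTYM}). In higher-dimensional
convex domains Winkler \cite{W10} proved this for large $\mu$, and
Jiang \cite{J} recently showed that $\mu>n\chi/4$ suffices for every
$\tau$.

When $\chi(s)=K/s$ and $n=2$, Aida et al.\ \cite{AOTYM} obtained global
solutions for all $K$ and $\mu$. Zhao--Zheng \cite{ZZ} proved their
boundedness for $\tau=1$ and
\begin{equation}\label{ZZcond}
\rho>\frac{K^2}4\quad(0<K\le2),\qquad \rho>K-1\quad(K>2).
\end{equation}
The parabolic-elliptic problem ($\tau=0$) was treated by
Fujie--Winkler--Yokota \cite{FWY} in the plane. Kurt--Shen \cite{KuS}
then showed that for $\tau=0$ every $\mu>0$ excludes finite-time
blow-up in every dimension. To our knowledge, the same question for
$\tau>0$ and $n\ge3$ has remained open. The results on classical
solutions need small $K$ or strong damping, and otherwise one works
with generalized solutions (see e.g.\ \cite{DWZ}).

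The picture is similar for $\chi(s)=K/s^k$ with $0<k<1$. The planar
theory begun in \cite{Z} now covers even sub-logistic damping
\cite{LC}, whereas boundedness in higher dimensions has been obtained
for large $\mu$ \cite{Le}.

Our aim is to settle these questions together, by showing that global
existence depends only on the size of $\chi$ at infinity. We assume
\begin{equation}\label{ini}
0\le u_0\in C(\Ob)\setminus\{0\},\qquad
v_0\in W^{1,q}(\Omega)\ \text{for some }q>n,\qquad
v_0>0\ \text{in }\Ob .
\end{equation}

\begin{thm}\label{mainth}
Let $n\ge2$, let $\Omega\subset\R^n$ be a smoothly bounded domain and
let $\tau>0$. There is $\delta=\delta(\Omega,\tau)>0$ with the
following property. Let $\rho\in\R$, $\mu>0$ and
$\chi\in C^2((0,\infty))$ satisfy
\begin{equation}\label{main}
\limsup_{s\to\infty}|\chi(s)|<\delta\mu .
\end{equation}
Then for all data as in \eqref{ini}, problem \eqref{cp} has a unique
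global solution with
\[
u,v\in C(\Ob\times[0,\infty))\cap C^{2,1}(\Ob\times(0,\infty)),\qquad
v\in L^\infty_{\rm loc}([0,\infty);W^{1,q}(\Omega)).
\]
Both $u$ and $v$ are bounded in $\Omega\times(0,\infty)$ in each of
the following cases:
\begin{itemize}
\item[\rm(i)] $\chi$ is bounded on $(0,1)$;
\item[\rm(ii)] $\kappa:=\limsup_{s\to0}s|\chi(s)|$ is finite and
$\rho>\kappa^2/4$;
\item[\rm(iii)] $\tau=1$, $\chi(s)=K/s$ with $K>2$, and $\rho>K-1$.
\end{itemize}
In cases {\rm(ii)} and {\rm(iii)} we also have
$\inf_{\Omega\times(0,\infty)}v>0$.
\end{thm}

\begin{remark}
If $\chi(s)\to0$ as $s\to\infty$, then \eqref{main} holds for every
$\mu>0$. No sign, monotonicity or decay rate is imposed on $\chi$, and
$\Omega$ need not be convex. Cases (ii) and (iii) extend the whole
planar range \eqref{ZZcond} to all dimensions. For $\chi(s)=K/s$ and
smaller $\rho$ we prove global existence only, and leave uniform
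boundedness open.
\end{remark}

For the standard sensitivities the theorem gives the following.

\begin{corollary}\label{cor1}
Let $\chi(s)=K/(a+s)^k$ with $K\in\R$, $a\ge0$ and $k>0$. For all
$n\ge2$, $\tau>0$, $\mu>0$, $\rho\in\R$ and data as in \eqref{ini},
the classical solution of \eqref{cp} is global. It is bounded if
$a>0$, or if $k<1$ and $\rho>0$, or if $k=1$ and $\rho>K^2/4$.
\end{corollary}

The proof also gives information when \eqref{main} fails, for instance
when $\chi$ is constant and $\mu$ is small.

\begin{corollary}\label{cor2}
Let $\chi\in C^2((0,\infty))$ and $\mu>0$ be arbitrary. If a solution
of \eqref{cp}, \eqref{ini} blows up in finite time, then $v$ is
unbounded.
\end{corollary}

The last step of the proof adapts the energy estimate of
Mizukami--Yokota \cite{MY} for the
system without growth terms. They combine a weighted integral
$\io u^p\varphi(v)$, of the kind used by Winkler \cite{W11}, with
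Fujie's heat kernel estimate $v\ge\eta$ \cite{F}. For
$\chi(s)\le K(a+s)^{-k}$ and $k\ge1$ this leads to the condition
$K<k(a+\eta)^{k-1}\sqrt{2/n}$. Thus a larger lower bound for the signal
can pay for a larger sensitivity.

In \cite{MY} the number $\eta$ is fixed by the initial data. We apply
a similar heat kernel estimate on every dyadic parabolic cylinder
around a given point. If the rescaled chemotactic flux fails to decay
from one cylinder to the next, the logistic term forces a definite
amount of mass to lie strictly in the past of that point. This gives,
near the point,
\[
v\ \ge\ \eta\cdot\#\{\text{scales on which the flux fails to decay}\}.
\]
Once $v$ is large, \eqref{main} makes the flux decay, so the number on
the right is bounded. It follows that $v$ is the sum of a function
with bounded gradient and a function $h$ with $0\le h\le a$, where $a$
is as small as we please. The functional $\io u^p(a+h)^{-r}$ then
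controls $u$.

Iterating scale-invariant integrals is a classical device in
regularity theory \cite{CKN}. Shi--Wang--Yang \cite{SWY1,SWY2} recently
combined such estimates with a heat kernel representation of the
signal for systems with signal consumption. There the signal is a
priori bounded and an entropy inequality holds, and neither is
available here. Reaching $L^p$-bounds for $u$ through continuity
properties of $v$ is also the route taken in \cite{J}.

Section 2 contains known facts and three potential estimates. The
weighted inequality is derived in Section 3, and the local lower
estimate in Section 4. Section 5 completes the proofs.

\section{Preliminaries}

We begin with local solvability. It follows from the usual contraction
argument (see \cite[Lemma 3.1]{BBTW} and \cite{W10,ZZ}). The comparison
estimate \eqref{vlow} keeps $v$ away from a possible singularity of
$\chi$ on bounded time intervals.

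\begin{lem}\label{local}
Let $\chi\in C^2((0,\infty))$ and assume \eqref{ini}. There are
$\tmax\in(0,\infty]$ and a unique solution of \eqref{cp} on
$[0,\tmax)$ with the regularity stated in Theorem \ref{mainth}. For
$0<t<\tmax$ it satisfies $u(\cdot,t)>0$ in $\Ob$ and
\begin{equation}\label{vlow}
v(\cdot,t)\ge e^{-t/\tau}\min_{\Ob}v_0 .
\end{equation}
If $\tmax<\infty$, then $u$ is unbounded in $\Omega\times(0,\tmax)$.
\end{lem}

Let $G(t,x,y)$ be the kernel of the Neumann heat semigroup
$e^{t\Delta}$ in $\Omega$. For the upper bounds below see \cite{Mo},
and for the lower bound see \cite{CK,GS}.

\begin{lem}\label{kernel}
There is $C=C(\Omega,\tau)\ge1$ such that for $x,y\in\Ob$ and
$0<t\le\max\{2,1/\tau\}$,
\begin{gather*}
G(t,x,y)\ge C^{-1}t^{-n/2}e^{-C|x-y|^2/t},\\
G(t,x,y)+\sqrt t\,\bigl(|\nabla_xG(t,x,y)|+|\nabla_yG(t,x,y)|\bigr)
\le Ct^{-n/2}e^{-|x-y|^2/(Ct)} .
\end{gather*}
Moreover $G(t,x,y)\le C$ for all $t\ge1$.
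\end{lem}

We also use a standard smoothing property (cf.\ \cite[Lemma 4.1]{HW}).

\begin{lem}\label{smooth}
Let $t_*<T\le\infty$ and $n<p\le\infty$. Let
$w\in C^{2,1}(\Ob\times[t_*,T))$ solve $\tau w_t=\Delta w-w+g$ with
$\nabla w\cdot\nu=0$ on $\pa\Omega$, where
$g\in L^\infty(t_*,T;L^p(\Omega))$. Then $w$ and $\nabla w$ are bounded
in $\Omega\times[t_*,T)$.
\end{lem}

The pair $(\mu u,\mu v)$ solves \eqref{cp} with damping coefficient $1$
and sensitivity $\mu^{-1}\chi(s/\mu)$. This substitution preserves
\eqref{main} and (i)--(iii), so \emph{from now on $\mu=1$}. For the
solution from Lemma \ref{local} we write
\[
b:=\chi(v)\nabla v,\qquad f:=u|b| .
\]

\begin{lem}\label{basic}
The function $W:=\tau\io v^2+2\io u$ is bounded on $(0,\tmax)$ and
satisfies
\begin{equation}\label{W}
W'+2\io|\nabla v|^2+\io v^2+\io u^2\le2\rho\io u .
\end{equation}
The integrals $\int_s^t\io(u^2+|\nabla v|^2)$ are bounded uniformly for
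$0\le s<t<\tmax$ with $t-s\le2$.
\end{lem}

\begin{proof}
We have $\frac d{dt}\io u=\rho\io u-\io u^2$ and
$\io u^2\ge|\Omega|^{-1}(\io u)^2$, so $\io u$ is bounded. Testing the
second equation with $2v$ gives
$\tau\frac d{dt}\io v^2+2\io|\nabla v|^2+\io v^2\le\io u^2$, and
\eqref{W} follows. Hence $W'+W/\tau$ is bounded above, and so is $W$.
Integrating \eqref{W} gives the last claim.
\end{proof}

Fix $R\in(0,1]$ such that $|\rho|R^2\le1$ and $t_1:=2R^2<\tmax$. For
$z=(x,t)$ and $\zeta=(y,s)$ we use the metric and the cylinders
\[
d(z,\zeta):=\max\{|x-y|,|t-s|^{1/2}\},\qquad
Q(z,\theta):=(B_\theta(x)\cap\Omega)\times(t-\theta^2,t].
\]
A $d$-ball of radius $\theta$ in $\R^{n+1}$ has measure
$2\omega_n\theta^{n+2}$, where $\omega_n=|B_1|$. Therefore
\begin{equation}\label{vol}
\int_{\{d(z,\zeta)<\theta\}}d(z,\zeta)^{-\alpha}\,d\zeta
=C(n,\alpha)\,\theta^{n+2-\alpha}\qquad(\alpha<n+2).
\end{equation}
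For $g\ge0$ and $\theta\ge0$ put
\[
I_\theta[g](z):=\int_{t-R^2}^t\io
\frac{g(\zeta)}{(\theta+d(z,\zeta))^{n+1}}\,dy\,ds .
\]

\begin{lem}\label{potential}
There are $C_0=C_0(\Omega,\tau)$ and a constant $M_0$, which may depend
on the solution, such that for all $z\in\Ob\times(R^2,\tmax)$ and
$\theta\in(0,R]$,
\begin{align}
|\nabla v(z)|&\le M_0+C_0I_0[u](z),\label{Pv}\\
u(z)&\le M_0+C_0I_0[f](z),\label{Pu}\\
\theta^{-n}\int_{Q(z,\theta)}u^2&\le M_0+C_0I_\theta[f](z).\label{Pu2}
\end{align}
\end{lem}

\begin{proof}
For $0\le t'<t$, Duhamel's formula reads
\begin{equation}\label{Dv}
v(z)=\bigl(e^{\frac{t-t'}\tau(\Delta-1)}v(\cdot,t')\bigr)(x)
+\frac1\tau\int_{t'}^t\io e^{-\frac{t-s}\tau}
G\Bigl(\frac{t-s}\tau,x,y\Bigr)u(y,s)\,dy\,ds .
\end{equation}
Take $t'=t-R^2$ and differentiate in $x$. The gradient of the first
term is at most $CR^{-n-1}\io v(\cdot,t')$, which is bounded by Lemma
\ref{basic}. The gradient of the kernel is at most
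$Cd(z,\zeta)^{-n-1}$ by Lemma \ref{kernel}. This proves \eqref{Pv}.

Next let $\theta\in[0,R]$. We apply $e^{\theta^2\Delta}$ to Duhamel's
formula for $u$ and integrate by parts, using $b\cdot\nu=0$. The result
is
\begin{align*}
&\bigl(e^{\theta^2\Delta}u(\cdot,t)\bigr)(x)
+\int_{t-R^2}^t\io e^{\rho(t-s)}G(t-s+\theta^2,x,y)\,u^2\,dy\,ds\\
&\quad=e^{\rho R^2}\bigl(e^{(R^2+\theta^2)\Delta}u(\cdot,t-R^2)\bigr)(x)\\
&\qquad+\int_{t-R^2}^t\io e^{\rho(t-s)}
\nabla_yG(t-s+\theta^2,x,y)\cdot ub\,dy\,ds .
\end{align*}
The factors $e^{\rho(t-s)}$ lie in $[e^{-1},e]$. By Lemma \ref{kernel},
the right-hand side is at most
$CR^{-n}\io u(\cdot,t-R^2)+CI_\theta[f](z)$. Both terms on the left are
nonnegative. Keeping the first one with $\theta=0$ gives \eqref{Pu}.
Keeping the second one with $\theta>0$ gives \eqref{Pu2}, because
$G(t-s+\theta^2,x,y)\ge c(\Omega,\tau)\theta^{-n}$ on $Q(z,\theta)$.
\end{proof}

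\section{A weighted energy inequality}

Several lemmas below assume that, for some $L\ge1$,
\begin{equation}\label{HL}
|\chi(v)|\le L\quad\text{in }\Omega\times(0,\tmax).
\end{equation}
Under this hypothesis a single $L^p$-estimate gives boundedness.

\begin{lem}\label{Lp}
Assume \eqref{HL}, and let $\io u^p$ be bounded on $(0,\tmax)$ for some
$p>n+2$. Then $u$ and $v$ are bounded in $\Omega\times(0,\tmax)$.
\end{lem}

\begin{proof}
By Lemma \ref{smooth}, $v$ and $\nabla v$ are bounded for $t\ge R^2$.
Hence $\io f^p$ is bounded for these $t$. Since
$(n+1)\frac p{p-1}<n+2$, H\"older's inequality and \eqref{vol} show
that $I_0[f]$ is bounded for $t\ge t_1$. By \eqref{Pu}, so is $u$. On
$\Ob\times[0,t_1]$ both $u$ and $v$ are continuous.
\end{proof}

\noindent{\bf Test function.}
We use the weight
\[
\varphi(s):=(a+s)^{-r}\qquad(a\ge0,\ r>0),
\]
which is the case $k=1$ of the family in \cite{MY}. The next lemma
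adapts \cite[Lemma 3.2]{MY}. The weight may now be evaluated at a part
$h$ of the signal, and $p$ may be negative.

\begin{lem}\label{key}
Let $p>1$ or $p<0$, and let $\Lambda\ge1$. Suppose that
$h\in C^{2,1}(\Ob\times[t_1,\tmax))$ satisfies $a+h>0$ and
\begin{equation}\label{heq}
\tau h_t=\Delta h-\Lambda h+u\ \text{ in }\Omega,\qquad
\nabla h\cdot\nu=0\ \text{ on }\pa\Omega .
\end{equation}
Put $\xi:=\nabla h/(a+h)$. Then
\begin{equation}\label{keyineq}
\frac d{dt}\io u^p\varphi(h)\le\io u^p\varphi(h)
\Bigl(H+p\rho-pu+\frac r\tau\cdot\frac{\Lambda h-u}{a+h}\Bigr),
\end{equation}
where
\[
H:=\frac{p(p-1)}4|b|^2+\frac{(1-\tau)pr}{2\tau}\,b\cdot\xi
+\Bigl[\Bigl(\frac{p(1+\tau)^2}{4(p-1)\tau^2}-\frac1\tau\Bigr)r^2
-\frac r\tau\Bigr]|\xi|^2 .
\]
\end{lem}

\begin{proof}
Write $\omega:=\nabla u/u$. We have
$\varphi'(h)\nabla h=-r\varphi(h)\xi$ and
$\varphi''(h)|\nabla h|^2=r(r+1)\varphi(h)|\xi|^2$. Integrating by
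parts, we find
\begin{align*}
&p\io u^{p-1}\varphi(h)\nabla\cdot(\nabla u-ub)
+\frac1\tau\io u^p\varphi'(h)\Delta h\\
&\quad=\io u^p\varphi(h)\Bigl\{-p(p-1)|\omega|^2
+p\,\omega\cdot\Bigl((p-1)b+\frac{1+\tau}\tau r\xi\Bigr)\\
&\hspace{40mm}-pr\,b\cdot\xi-\frac{r(r+1)}\tau|\xi|^2\Bigr\}.
\end{align*}
Since $p(p-1)>0$, the two terms containing $\omega$ add up to at most
\[
\frac p{4(p-1)}\Bigl|(p-1)b+\frac{1+\tau}\tau r\xi\Bigr|^2 .
\]
Expanding the square shows that the expression in braces is at most
$H$. The zero-order terms of the two equations give the rest of
\eqref{keyineq}.
\end{proof}

\section{A local view of lower estimates for the signal}

Throughout this section we assume \eqref{HL}. Fix
$z_0=(x_0,t_0)\in\Ob\times[t_1,\tmax)$. For integers $j\ge0$ put
\[
R_j:=2^{-j}R,\qquad Q_j:=Q(z_0,R_j),\qquad \chi_j:=\sup_{Q_j}|\chi(v)|,
\]
and define the rescaled mass, damping and flux by
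\[
m_j:=R_j^{-n}\int_{Q_j}u,\qquad
E_j:=R_j^{2-n}\int_{Q_j}u^2,\qquad
X_j:=R_j^{1-n}\int_{Q_j}f .
\]
No constant in this section depends on $z_0$ or $j$. The letter $C$
stands for constants depending only on $\Omega$ and $\tau$.

\begin{lem}\label{recursion}
There is $M\ge1$ such that $m_0+X_0\le M$ and, for all $j\ge0$ and
$\ep\in(0,1]$,
\begin{align}
m_{j+1}+E_j&\le C\Bigl(4^{-j}M+\sum_{i=0}^j4^{i-j}X_i\Bigr),
\label{rec1}\\
X_{j+1}&\le C\chi_{j+1}\Bigl\{\ep E_j+\ep^{-n-1}m_j
\Bigl(2^{-j}M+\sum_{i=0}^j2^{i-j}m_i\Bigr)\Bigr\}.\label{rec2}
\end{align}
\end{lem}

\begin{proof}
Let $S:=\Omega\times(t_0-2R^2,t_0]$. By Lemma \ref{basic} and
$f\le\frac L2(u^2+|\nabla v|^2)$, we can choose $M$ independent of
$z_0$ with
\[
M\ge1+M_0+R^{-n-1}\int_S(u+f).
\]
In particular $m_0+X_0\le M$.

Let $z\in Q_{j+1}$. If $\zeta\in Q_i\setminus Q_{i+1}$ with $i<j$, then
$d(z,\zeta)\ge R_{i+1}-R_{j+1}\ge R_i/4$. If $\zeta\in S\setminus Q_0$,
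then $d(z,\zeta)\ge R/2$. Hence \eqref{Pu} and \eqref{Pv} give
\begin{align}
u(z)&\le C\Bigl(M+\sum_{i=0}^jR_i^{-2}X_i
+\int_{Q_j}\frac{f(\zeta)}{d(z,\zeta)^{n+1}}\,d\zeta\Bigr),
\label{splitu}\\
|\nabla v(z)|&\le C\Bigl(M+\sum_{i=0}^jR_i^{-1}m_i
+\int_{Q_j}\frac{u(\zeta)}{d(z,\zeta)^{n+1}}\,d\zeta\Bigr).
\label{splitv}
\end{align}
We integrate \eqref{splitu} over $Q_{j+1}$ and multiply by
$R_{j+1}^{-n}$. Here $|Q_{j+1}|\le CR_j^{n+2}$, and \eqref{vol} gives
$\int_{Q_{j+1}}d(z,\zeta)^{-n-1}dz\le CR_j$ for $\zeta\in Q_j$. This
proves the estimate for $m_{j+1}$ in \eqref{rec1}.

Next we use \eqref{Pu2} with $z=z_0$ and $\theta=R_j$. The kernel of
$I_\theta$ is at most $R_j^{-n-1}$ on $Q_j$, at most $R_{i+1}^{-n-1}$
on $Q_i\setminus Q_{i+1}$, and at most $R^{-n-1}$ on $S\setminus Q_0$.
Thus
\[
R_j^{-2}E_j\le C\Bigl(M+\sum_{i=0}^jR_i^{-2}X_i\Bigr),
\]
which completes the proof of \eqref{rec1}.

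For \eqref{rec2} we first note that
\[
\int_{Q_j}\int_{Q_j}\frac{u(z)u(\zeta)}{d(z,\zeta)^{n+1}}\,d\zeta\,dz
\le C\ep R_j\int_{Q_j}u^2+(\ep R_j)^{-n-1}\Bigl(\int_{Q_j}u\Bigr)^2 .
\]
Indeed, on the set where $d(z,\zeta)<\ep R_j$ we use
$2u(z)u(\zeta)\le u(z)^2+u(\zeta)^2$ and \eqref{vol}, and elsewhere the
kernel is at most $(\ep R_j)^{-n-1}$. The right-hand side equals
$R_j^{n-1}(C\ep E_j+\ep^{-n-1}m_j^2)$. Multiplying \eqref{splitv} by
$\chi_{j+1}R_{j+1}^{1-n}u(z)$ and integrating over $Q_{j+1}$, we
therefore obtain
\[
X_{j+1}\le C\chi_{j+1}\Bigl\{m_j\Bigl(R_jM+\sum_{i=0}^j2^{i-j}m_i\Bigr)
+\ep E_j+\ep^{-n-1}m_j^2\Bigr\}.
\]
This implies \eqref{rec2}.
\end{proof}

To absorb the sums we introduce a slowly decreasing majorant of the
flux:
\[
Y_0:=M^2,\qquad Y_{j+1}:=\max\Bigl\{\frac34Y_j,\ X_{j+1}\Bigr\},\qquad
Z_j:=\min\{Y_j,\ Y_j^{1/2}\}.
\]

\begin{lem}\label{envelope}
There is $C_*=C_*(\Omega,\tau)\ge1$ such that for all $j\ge0$ and
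$\ep\in(0,1]$,
\begin{gather}
E_j\le C_*Y_j,\qquad m_j\le C_*Z_j,\label{env1}\\
X_{j+1}\le C_*\chi_{j+1}\bigl(\ep Y_j+\ep^{-n-1}m_jZ_j\bigr).
\label{env2}
\end{gather}
\end{lem}

\begin{proof}
For $i\le j$ we have $X_i\le Y_i\le(\frac43)^{j-i}Y_j$, and
$M\le Y_0$. So \eqref{rec1} gives $m_{j+1}+E_j\le CY_j$. Since
$Y_j\le\frac43Y_{j+1}$ and $m_0\le Y_0$, it follows that $m_j\le CY_j$
for all $j$. The Cauchy--Schwarz inequality also gives
$m_j\le(\omega_nE_j)^{1/2}\le CY_j^{1/2}$. This proves \eqref{env1}.

Furthermore $Z_0=M$ and $Z_i\le(\frac43)^{j-i}Z_j$ for $i\le j$, so
\[
2^{-j}M+\sum_{i=0}^j2^{i-j}m_i
\le C\sum_{i=0}^j\Bigl(\frac23\Bigr)^{j-i}Z_j\le CZ_j .
\]
Inserting this in \eqref{rec2} and enlarging $C_*$ gives \eqref{env2}.
\end{proof}

The choice $\ep=1$, together with $m_jZ_j\le C_*Z_j^2\le C_*Y_j$, shows
that
\begin{equation}\label{growth}
X_{j+1}\le2C_*^2\chi_{j+1}Y_j .
\end{equation}
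We define the constant in Theorem \ref{mainth} by
\begin{equation}\label{delta}
\delta:=\frac1{4C_*^2},
\end{equation}
and we call an index $j$ \emph{bad} if $X_{j+1}>\frac34Y_j$. The
following lemma is the local counterpart of the estimate $v\ge\eta$ in
\cite{F,MY}.

\begin{lem}\label{lower}
There are $J\in\mathbb N$ and $\eta>0$, depending only on $\Omega$,
$\tau$ and $L$, such that for every $l\ge0$,
\[
\inf_{Q_{l+1}}v\ge\eta\cdot\#\{j\le l-J:\ j\text{ is bad}\}.
\]
\end{lem}

\begin{proof}
Put $\ep:=(4C_*L)^{-1}$ and $\gamma:=\ep^{n+1}/(2C_*L)$. If $j$ is bad,
then \eqref{env2} yields
$\frac34Y_j<\frac14Y_j+\frac1{2\gamma}m_jZ_j$, that is,
\begin{equation}\label{badmass}
m_j>\gamma\frac{Y_j}{Z_j}=\gamma\max\{1,\ Y_j^{1/2}\}.
\end{equation}
Choose $J\ge1$ with $\omega_nC_*4^{-J}\le\gamma^2/4$, and remove a thin
top layer from $Q_j$ by setting
\[
P_j:=\{(y,s)\in Q_j:\ s\le t_0-R_{j+J}^2\}.
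\]
Since $|Q_j\setminus P_j|\le\omega_n4^{-J}R_j^{n+2}$, the
Cauchy--Schwarz inequality, \eqref{env1} and \eqref{badmass} give
\[
R_j^{-n}\int_{Q_j\setminus P_j}u
\le(\omega_n4^{-J}E_j)^{1/2}\le\frac\gamma2Y_j^{1/2}\le\frac{m_j}2 .
\]
Using \eqref{badmass} once more, we conclude that
\begin{equation}\label{past}
\int_{P_j}u\ge\frac\gamma2R_j^n\qquad\text{for every bad }j.
\end{equation}

Now let $(x,t)\in Q_{l+1}$, $j\le l-J$ and $(y,s)\in P_j$. Then
\[
|x-y|\le2R_j,\qquad 3\cdot4^{-J-1}R_j^2\le t-s\le R_j^2\le1 .
\]
By Lemma \ref{kernel}, there is $c=c(\Omega,\tau,J)>0$ such that
\[
\frac1\tau e^{-\frac{t-s}\tau}G\Bigl(\frac{t-s}\tau,x,y\Bigr)
\ge cR_j^{-n}.
\]
Points of $P_j$ satisfy $4^{-J}R_j^2\le t_0-s<R_j^2$, so each point
lies in at most $J$ of these sets. Hence \eqref{Dv} with $t'=0$ implies
\[
v(x,t)\ge\frac cJ\sum_{0\le j\le l-J}R_j^{-n}\int_{P_j}u .
\]
By \eqref{past}, the lemma holds with $\eta:=c\gamma/(2J)$.
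\end{proof}

We now bring in the behaviour of $\chi$ for large signals. Assume that,
for some $A>0$,
\begin{equation}\label{HA}
|\chi(v)|\le\delta\quad\text{at all points of }\Omega\times(0,\tmax)
\text{ where }v\ge A .
\end{equation}

\begin{lem}\label{morrey}
Assume \eqref{HL} and \eqref{HA}. There is $M_1$, independent of $z_0$,
such that $m_j\le M_1(\frac34)^j$ for all $j\ge0$.
\end{lem}

\begin{proof}
Let $l$ be bad. Then $\chi_{l+1}>\delta$ by \eqref{growth} and
\eqref{delta}, so $v<A$ somewhere in $Q_{l+1}$. By Lemma \ref{lower},
at most $N:=J+A/\eta$ of the indices $j\le l$ are bad. Since this holds
for every bad $l$, there are at most $N$ bad indices altogether.

If $j$ is not bad, then $Y_{j+1}=\frac34Y_j$. If $j$ is bad, then
$Y_{j+1}\le2C_*^2LY_j$ by \eqref{growth}. Therefore
\[
m_j\le C_*Y_j\le C_*M^2(3C_*^2L)^N\Bigl(\frac34\Bigr)^j .\qedhere
\]
\end{proof}

\section{Global existence and boundedness}

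We use Lemma \ref{key} in two ways. A large exponent $p$ bounds $u$
from above. A negative exponent, or the logarithmic limit $p\to0$,
keeps the solution away from the singularity of $\chi$.

\subsection{Energy estimate for large $p$}

We first split off the rough part of the signal.

\begin{lem}\label{split}
Assume \eqref{HL} and \eqref{HA}. For every $a>0$ there is
$\Lambda\ge1$ such that the solution $h$ of \eqref{heq} with
$h(\cdot,t_1)=0$ satisfies $0\le h\le a$, and $\nabla(v-h)$ is bounded
in $\Omega\times[t_1,\tmax)$.
\end{lem}

\begin{proof}
Schauder theory gives $h\in C^{2,1}(\Ob\times[t_1,\tmax))$. For $z_0$
as in Section 4,
\[
h(z_0)=\frac1\tau\int_{t_1}^{t_0}\io e^{-\frac{\Lambda(t_0-s)}\tau}
G\Bigl(\frac{t_0-s}\tau,x_0,y\Bigr)u(y,s)\,dy\,ds\ge0 .
\]
By Lemma \ref{kernel}, the factor $G$ is at most
$C(1+d(z_0,\zeta)^{-n})$. Fix $l\ge0$. This bound is at most
$CR_j^{-n}$ on $Q_j\setminus Q_{j+1}$, and at most $CR_l^{-n}$ outside
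$Q_l$. Lemma \ref{morrey} thus gives
\[
h(z_0)\le C\sum_{j\ge l}m_j+\frac{C}{\Lambda R_l^n}\sup_t\io u
\le4CM_1\Bigl(\frac34\Bigr)^l+\frac{C}{\Lambda R_l^n}\sup_t\io u .
\]
Choosing first $l$ and then $\Lambda$ large, we obtain $h\le a$.

The function $w:=v-h$ solves $\tau w_t=\Delta w-w+(\Lambda-1)h$ with a
bounded source. So $\nabla w$ is bounded by Lemma \ref{smooth}.
\end{proof}

\begin{lem}\label{bounded}
Assume \eqref{HL} and \eqref{HA}. Then $u$ and $v$ are bounded in
$\Omega\times(0,\tmax)$.
\end{lem}

\begin{proof}
Let $p:=n+3$. Fix $r>0$ so small that the square bracket in the
definition of $H$ is at most $-r/(2\tau)$. By Young's inequality there
is $c_1=c_1(p,r,\tau)$ with
\[
H\le c_1|b|^2-\frac r{4\tau}|\xi|^2 .
\]
Next fix $a>0$ with $8c_1a^2L^2\le r/(4\tau)$, and take $\Lambda$ and
$h$ from Lemma \ref{split}. Since $a+h\le2a$, there is $c_2$ such that
\[
|b|\le L|\nabla h|+L|\nabla(v-h)|\le2aL|\xi|+c_2 .
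\]
In other words, up to a bounded drift the cells respond to $h$ with a
logarithmic sensitivity of the small strength $2aL$. It follows that
$H\le2c_1c_2^2$. With $c_3:=2c_1c_2^2+p|\rho|+r\Lambda/\tau+1$, Lemma
\ref{key} gives
\[
\frac d{dt}\io u^p\varphi(h)+\io u^p\varphi(h)
\le\io\varphi(h)\,u^p(c_3-pu)
\le a^{-r}|\Omega|\max_{s\ge0}s^p(c_3-ps)
\]
on $(t_1,\tmax)$. Hence $\io u^p\varphi(h)$ is bounded. As
$\varphi(h)\ge(2a)^{-r}$, so is $\io u^p$, and Lemma \ref{Lp} applies.
\end{proof}

\subsection{Energy estimates for $p\le0$}

Tao--Winkler \cite{TW} used $\io\log u$ to prove persistence of mass
for constant $\chi$, and we follow this idea in case (ii). In case
(iii) we use negative powers, as in \cite{FWY,ZZ}.

\begin{lem}\label{persist}
Assume \eqref{main} and $\tmax=\infty$. In cases {\rm(ii)} and
{\rm(iii)} of Theorem \ref{mainth}, the function $-\io\log u$ is
bounded above on $[t_1,\infty)$.
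\end{lem}

\begin{proof}
\emph{Case} (ii). Choose $\theta\in(0,1)$ and $\beta$ with
$\frac{\kappa^2}{4(1-\theta)}<\beta<\rho$. Since $\chi$ is bounded on
$[s_0,\infty)$ for every $s_0>0$, there is $c_1>0$ such that
\[
\frac{\chi(s)^2}{4(1-\theta)}\le\frac\beta{s^2}+2c_1\qquad(s>0).
\]
The two equations and Young's inequality give
\begin{align*}
\frac d{dt}\io\log u
&=\io|\nabla\log u|^2-\io b\cdot\nabla\log u+\rho|\Omega|-\io u\\
&\ge\theta\io|\nabla\log u|^2-\beta\io|\nabla\log v|^2
-2c_1\io|\nabla v|^2+\rho|\Omega|-\io u,\\
\tau\frac d{dt}\io\log v&=\io|\nabla\log v|^2-|\Omega|+\io\frac uv .
\end{align*}
Put $F:=-\io\log u-\beta\tau\io\log v+c_1W$. Combining these relations
with \eqref{W}, we obtain
\[
F'+\theta\io|\nabla\log u|^2+\beta\io\frac uv+c_1\io u^2
+(\rho-\beta)|\Omega|\le(1+2c_1\rho)\io u .
\]

Consider a time at which $F'\ge0$. Since $\io u$ is bounded, there are
$c_2,c_3>0$, independent of this time, such that
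\[
\io u\ge c_2,\qquad\io\Bigl(|\nabla\log u|^2+\frac uv+u^2\Bigr)\le c_3 .
\]
Let $\sigma:=c_2/(2|\Omega|)$ and $D:=\{u\ge\sigma\}$. Then
$c_2/2\le\int_Du\le(c_3|D|)^{1/2}$, so $|D|\ge c_2^2/(4c_3)$. The
function $g:=(\log(\sigma/u))_+$ vanishes on $D$. If $\bar g$ is its
mean over $\Omega$ and $C_P$ is the Poincar\'e constant, then
\[
|D|\,\bar g^2\le\io(g-\bar g)^2\le C_P\io|\nabla g|^2\le C_Pc_3 .
\]
This bounds $-\io\log u\le|\Omega|(\bar g-\log\sigma)$ from above. It
also bounds $-\io\log v$, because $-\log v\le\frac uv-\log u$. As $W$
is bounded, there is $c_4$ such that $F\le c_4$ whenever $F'\ge0$.

By looking at a maximum point of $F$ on $[t_1,T]$, we infer
$F\le\max\{F(t_1),c_4\}$ on $[t_1,\infty)$. Finally
$-\io\log u\le F+\beta\tau\io v$, which is bounded above.

\emph{Case} (iii). Apply Lemma \ref{key} with $h=v$, $\Lambda=1$, $a=0$
and
\[
p=-\alpha,\qquad r=\alpha(K-1),\qquad
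\text{where }\alpha:=\frac{K-2}K\in(0,1).
\]
Here $b=K\xi$ and $\tau=1$, so
\[
H=\Bigl(\frac{\alpha(\alpha+1)K^2}4-\frac{r^2}{\alpha+1}-r\Bigr)|\xi|^2
=r\Bigl(\frac K2-\frac{K-2}2-1\Bigr)|\xi|^2=0 .
\]
Thus $y:=\io u^{-\alpha}v^{-r}$ satisfies
\[
y'+\alpha(\rho-K+1)y
\le\io u^{1-\alpha}v^{-r}\Bigl(\alpha-\frac rv\Bigr).
\]
The function $s^{-r}(\alpha-r/s)$ is bounded above on $(0,\infty)$, and
$u^{1-\alpha}\le1+u$. Hence $y$ is bounded on $[t_1,\infty)$. Since
$\log s\le s$, we have $-\alpha\io\log u\le y+r\io v$, which proves the
claim.
\end{proof}

\subsection{Proof of Theorem \ref{mainth}}

Let $\delta$ be given by \eqref{delta}, and recall that $\mu=1$. By
\eqref{main}, hypothesis \eqref{HA} holds for some $A$, and $\chi$ is
bounded on $[s_0,\infty)$ for every $s_0>0$.

Suppose that $\tmax<\infty$. Then \eqref{vlow} implies \eqref{HL}, and
$u$ is bounded by Lemma \ref{bounded}. This contradicts Lemma
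\ref{local}, so $\tmax=\infty$.

In case (i), \eqref{HL} holds because $\chi$ is bounded. In cases (ii)
and (iii), Lemma \ref{persist} and Jensen's inequality give
$\inf_{t\ge t_1}\io u>0$. By \eqref{Dv} and Lemma \ref{kernel}, there
is $c>0$ such that
\[
v(x,t)\ge c\int_{t-1}^{t-1/2}\io u\qquad(x\in\Ob,\ t\ge t_1+1).
\]
Together with \eqref{vlow} this shows that $\inf v>0$, so \eqref{HL}
holds again. In all three cases Lemma \ref{bounded} gives the uniform
bound. \qed

\medskip
Corollary \ref{cor1} follows from cases (i) and (ii): when $a=0$ we
have $\kappa=0$ for $k<1$ and $\kappa=|K|$ for $k=1$.

For Corollary \ref{cor2}, suppose that $\tmax<\infty$ and that $v$ is
bounded. By \eqref{vlow}, $v$ stays in a compact subset of
$(0,\infty)$, so \eqref{HL} holds. Condition \eqref{HA} holds trivially
with $A>\sup v$. Lemma \ref{bounded} then contradicts Lemma
\ref{local}. \qed

\end{document}
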